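# A short, self-contained proof of universality for inscribed polytopes

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *primary basic semialgebraic set* is a subset of some $\mathbb R^k$ defined by finitely many equations and strict inequalities between integer polynomials.

For a labelled polytope $Q$, let $R(Q)$ be its space of realizations modulo affine maps. Let $X(Q)$ be the space of realizations with all vertices on the unit sphere, and put $R_{\rm ins}(Q)=X(Q)/\text{Möb}$. Let $R_{\rm del}(T)$ be the space of configurations with Delaunay subdivision $T$, modulo similarities. All groups include reflections. We write $\simeq$ for homotopy equivalence and $\cong$ for homeomorphism.

We reprove the main theorem of Adiprasito, Padrol and Theran.

**Theorem 1** [APT, Theorem 3.1]. *For every primary basic semialgebraic set $S$ there are a polytope $Q$ and a subdivision $T$ with $R_{\rm ins}(Q)\simeq R_{\rm del}(T)\simeq S$. The number of vertices is linear in the number of variables, conditions and arithmetic operations defining $S$.*

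For $S=\emptyset$, take any non-inscribable polytope, also viewed as a single cell. From now on $S\ne\emptyset$.

**Previous work.** The only earlier proof I know is that of [APT], which builds on the inscribability of Lawrence polytopes [AZ]. It has three ingredients:

- Mnëv's universality theorem for rank 3 oriented matroids [Mn]. Its simplified proofs [Sho, RG] use a totally ordered normal form and von Staudt constructions.
- The rigidity of Lawrence polytopes.
- An induction through spaces of partially inscribed configurations, with an analysis of the fibres at each step.

For simplicial polytopes and triangulations, [APT] obtains an open $S$ only as a retract up to homotopy, and leaves homotopy equivalence open. See also the survey [PZ].

**What is new.** We use none of these ingredients. Beyond elementary geometry, our proof of Theorem 1 needs only Farkas' lemma and the Perron–Frobenius theorem. It has two independent parts.

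**Theorem 2.** *For every $d$-polytope $P$ with $n$ vertices there is a $(d+n)$-polytope $DP$ with $2n$ vertices, simplicial if $P$ is, such that $X(DP)/O(d+n)\simeq R(P)$.*

**Theorem 3.** *For every $S$ there is a polytope $P$, of linear size, with $R(P)\simeq S$.*

Theorem 2 is new, and follows from one explicit deformation (§3). Theorem 3 is due to Mnëv, so a reader willing to quote Mnëv, as [APT] does, can stop after §3. In §4 we give it a new direct proof without oriented matroids.

The same deformation also settles the open question.

**Theorem 4.** *If $S$ is open, there are a simplicial polytope $Q$ and a triangulation $T$ with $R_{\rm ins}(Q)\simeq R_{\rm del}(T)\simeq S$.*

This additional result (§5) quotes the universality theorem for simplicial polytopes [AP]. Its polytopes need not be neighborly. The appendix recovers the neighborly retract statement of [APT].

## 2. Preliminaries

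A *configuration* is a finite labelled family of points $a_i$ affinely spanning $\mathbb R^d$. A set of labels is a *face* if it is the zero set of an affine function that is nonnegative at all the points. The *type* of a configuration is its set of faces. It determines the dimension of every face.

The space $R(P)$ makes sense for every type $P$. Picking one label from each step of a maximal chain of faces gives an affine basis in every realization. Fixing the position of this basis identifies $R(P)$ with a set of configurations.

A *dependence* is a vector $\kappa$ with $\sum\kappa_i=0$ and $\sum\kappa_ia_i=0$. We use three standard facts.

**(F)** By Farkas' lemma, a set $G$ is not a face if and only if it has a *witness*: a dependence whose entries outside $G$ are nonnegative and not all zero.

**(C)** If $Z\subseteq B\times\mathbb R^k$ has convex fibres over $B$ and a continuous section, then $Z\simeq B$, by the straight-line homotopy.

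**(M)** If $Y$ is a Möbius-invariant set of configurations of at least three distinct points on $S^{N-1}$, then $Y/O(N)\simeq Y/\text{Möb}$.

To see (M), view the ball as hyperbolic space, and let $c$ be the centre of the ideal triangle on the first three points. Slide $c$ to the origin by hyperbolic translations along the diameter through $c$. This is an $O(N)$-equivariant deformation retraction of $Y$ onto $Y_0=\{c=0\}$. Since $O(N)$ is the stabilizer of the origin, $Y_0/O(N)\cong Y/\text{Möb}$.

**Proof of Theorem 1 from Theorems 2 and 3.** Take $P$ with $R(P)\simeq S$. Put $Q=DP$, of dimension $N$, and let $T$ consist of the single cell $Q$ and its faces. A Delaunay realization of $T$ is a realization of $Q$ on some sphere. Hence $R_{\rm del}(T)\cong X(Q)/O(N)\simeq S$. By (M), also $R_{\rm ins}(Q)\simeq S$. ∎

## 3. Doubling: proof of Theorem 2

Let $v_1,\dots,v_n\in\mathbb R^d$ be any configuration, of type $P$, and put $N=d+n$. Define $DP$ to be the type of the points
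$$(v_i,\pm e_i)\in\mathbb R^d\times\mathbb R^n,$$
labelled $i^\pm$. This is the known wreath product of a segment with $P$ [JL].

The *core* of a set $G$ of labels is $\{i: i^+,i^-\in G\}$. An affine function takes values $f(v_i)\pm y_i$ on these points, with $f$ affine and $y\in\mathbb R^n$ arbitrary. They are all nonnegative exactly when $|y_i|\le f(v_i)$ for all $i$. Hence
$$G\text{ is a face of }DP\iff\text{the core of }G\text{ is a face of }P.\tag{1}$$
In particular $DP$ is a polytope. It is simplicial if all subsets of proper faces of $P$ are faces.

Now let $a\in X(DP)$. Group the entries of a dependence $\kappa$ of $a$ into pairs $\kappa_i=(\kappa_i^+,\kappa_i^-)$. For $F\subseteq\{1,\dots,n\}$, put $F^\pm=\{i^+,i^-:i\in F\}$. We need only two properties of the type of $a$.

**(A)** *If $F$ is not a face of $P$, then $F^\pm$ has a witness.*

**(B)** *Let $F$ be a face of $P$ and $\kappa$ a dependence. If each pair $\kappa_i$ with $i\notin F$ is zero or has a positive entry, then all these pairs are zero.*

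Property (A) follows from (1) and (F). For (B), delete from each pair outside $F$ one label carrying its larger entry. The remaining labels form a set with core $F$, hence a face. So the deleted entries, being nonnegative, vanish by (F).

### Step 1: the deformation

Put $w_i=(a_i^+-a_i^-)/2$. These vectors are linearly independent. Indeed, a relation $\sum\delta_iw_i=0$ gives a dependence with pairs $(\delta_i,-\delta_i)$, which vanishes by (B) with $F=\emptyset$.

Let $E$ be their span, and write
$$a_i^\pm=v_i+m_i\pm w_i,\qquad v_i\in E^\perp,\quad m_i\in E.$$
Since $|a_i^+|=|a_i^-|$, we have $m_i\perp w_i$. For $0\le t\le1$ define
$$a_i^\pm(t)=v_i+t\,m_i\pm\lambda_iw_i,\qquad \lambda_i=\sqrt{1+(1-t^2)\,|m_i|^2/|w_i|^2}.\tag{2}$$
These points lie on the unit sphere, and $a(1)=a$.

**Claim.** *For $0\le t<1$, the configuration $a(t)$ has type $DP$.*

A vector with entries $\gamma_i\pm\delta_i$ is a dependence of $a(t)$ exactly when
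$$\sum\gamma_i=0,\qquad\sum\gamma_iv_i=0,\qquad t\sum\gamma_im_i+\sum\lambda_i\delta_iw_i=0.$$
The last equation determines $\delta$ from $\gamma$. Passing from $a$ to $a(t)$ multiplies $\delta_i$ by $t/\lambda_i\in[0,1)$. So there is a linear bijection $\kappa\mapsto\kappa'$ from the dependences of $a$ to those of $a(t)$, such that

> each entry of $\kappa'_i$ is an average, with positive weights, of the two entries of $\kappa_i$.

Counting dimensions shows that $a(t)$ spans $\mathbb R^N$. Now let $G$ have core $F$.

Suppose $F$ is not a face of $P$, and take $\kappa$ from (A). Then $\kappa'$ is nonnegative outside $F^\pm$, and positive on both labels of some pair outside $F$. So $\kappa'$ is a witness for $G$.

Suppose $F$ is a face of $P$, and let $\kappa'$ be nonnegative outside $G$. Each pair $\kappa_i$ with $i\notin F$ has a nonnegative weighted average, so it is zero or has a positive entry. By (B) all these pairs vanish. So $G$ has no witness. By (1), this proves the claim.

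Thus (2) is an $O(N)$-equivariant deformation retraction of $X(DP)$ onto the subset $X_0$ where all $m_i=0$.

### Step 2: the end of the deformation

A configuration in $X_0$ has the form $v_i\pm w_i$, which is affinely equivalent to $(v_i,\pm e_i)$. By (1), it has type $DP$ exactly when $v$ has type $P$. The lengths of the $w_i$ are forced by $|w_i|^2=1-|v_i|^2>0$.

So a point of $X_0/O(N)$ amounts to a realization $v$ of $P$ in the open unit ball of $\mathbb R^d$, modulo $O(d)$, together with the Gram matrix $\Gamma$ of the vectors $w_i/|w_i|$. By polar decomposition, $v$ has a unique representative $v_i=Bu_i+b$ with $u\in R(P)$ and $B$ symmetric positive definite. Therefore
$$X_0/O(N)\cong\{(u,B,b,\Gamma):\ u\in R(P),\ B\succ0,\ |Bu_i+b|<1,\ \Gamma\succ0,\ \Gamma_{ii}=1\}.$$
The fibres over $R(P)$ are convex. A section is given by $B=I/(1+\sum|u_i|)$, $b=0$, $\Gamma=I$. Now apply (C). ∎

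## 4. A direct proof of Theorem 3

The difficulty in Mnëv's theorem is to keep the whole combinatorial type constant while a point moves through $S$. We use polytopes whose type is controlled by the cycles of a weighted digraph. Heavy 2-cycles then switch off every unwanted interaction.

### 4.1. From digraphs to polytopes

Let $A$ be a nonnegative $m\times m$ matrix with zero diagonal. View it as a digraph, with an arc $j\to k$ of weight $A_{jk}$ whenever $A_{jk}>0$. The weight of a walk is the product of its arc weights. Write $A_U$ for the principal submatrix on $U$, and $\rho$ for the spectral radius, with $\rho(A_\emptyset)=0$.

We use these Perron–Frobenius facts about a nonnegative matrix $M$ [HJ, Chapter 8]:

- $\rho(M)$ is an eigenvalue, with a nonnegative eigenvector.
- If $Mf\ge rf$ for some nonzero $f\ge0$, then $\rho(M)\ge r$.
- If $Mf\le f$ for some strictly positive $f$, then $\rho(M)\le1$.

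Let $\langle A\rangle$ be the set of such matrices $A'$ that have the same arcs as $A$ and satisfy $\operatorname{sign}(\rho(A'_U)-1)=\operatorname{sign}(\rho(A_U)-1)$ for all $U$. The same trichotomy governs the faces of reflection chambers in Vinberg's work [V].

**Lemma 5.** *Let $U=J\sqcup\{l\}$ with $\rho(A_J)<1$. There is a unique vector $g$ supported in $U$ with $g_l=1$ and $(Ag)_j=g_j$ for $j\in J$. Its support depends only on the arcs. The number $(Ag)_l$ is the total weight of the walks from $l$ to $l$ with inner nodes in $J$, and $(Ag)_l-1$ has the sign of $\rho(A_U)-1$.*

*Proof.* We have $g_J=\sum_{k\ge0}A_J^kA_{Jl}$, which gives all but the last assertion. For $r\ge1$ put $\omega(r)=\sum_{k\ge0}r^{-k-2}A_{lJ}A_J^kA_{Jl}$, so that $\omega(1)=(Ag)_l$. The Schur complement formula gives
$$\det(rI-A_U)=r\,(1-\omega(r))\det(rI-A_J).$$
So the eigenvalues of $A_U$ in $[1,\infty)$ are the solutions of $\omega(r)=1$. The continuous function $\omega$ is identically zero or strictly decreases to zero. The assertion follows, since $\rho(A_U)$ is an eigenvalue. ∎

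For any real square matrix $M$, put
$$\Sigma(M)=\{(\operatorname{sign}f,\ \operatorname{sign}(Mf-f)):f\ge0\}.$$

**Lemma 6.** *$\Sigma(A')=\Sigma(A)$ if and only if $A'\in\langle A\rangle$.*

*Proof.* The set $\Sigma(A)$ determines the arcs, by taking $f=e_k$. Moreover, $\rho(A_U)\ge1$ if and only if some nonzero $f\ge0$ supported in $U$ has $(Af)_j\ge f_j$ throughout its support. The same holds with $>$ in both places. So $\Sigma(A)$ determines $\langle A\rangle$.

Conversely, let $A'\in\langle A\rangle$ and $f\ge0$. Consider all vectors whose sign vector for $A$ arises from that of $f$ by turning some signs into zeros. They form a pointed polyhedral cone, so $f$ is a sum of extreme vectors $g$ of this cone. No signs cancel in such a sum. It therefore suffices to reproduce the sign vector of each $g$ using $A'$.

Let $U$ be the support of $g$. The constraints that are tight at $g$ define a line. A tight constraint $(Ag)_j=0$ with $j\notin U$ holds on all of $\mathbb R^U$. Hence we can write $U=J\sqcup\{l\}$ so that the equations $(Ax)_j=x_j$, $j\in J$, cut out the line $\mathbb Rg$ in $\mathbb R^U$.

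Since $g_l\ne0$, the number $1$ is not an eigenvalue of $A_J$. Also $A_Jg_J\le g_J$. Thus $\rho(A_J)<1$, and so $\rho(A'_J)<1$.

Up to scale, $g$ is the vector of Lemma 5. Let $g'$ be the corresponding vector for $A'$, which has the same support. The signs of $Ag-g$ and $A'g'-g'$ agree on $J$, where both vanish. They agree at $l$ by Lemma 5, and outside $U$ because the arcs agree. ∎

**Lemma 7.** *There is a type $P_A$ on $3m$ points with $R(P_A)\cong\langle A\rangle\times(0,\infty)^m$. It is a polytope if every node has an outgoing arc.*

*Proof.* We use Lawrence's device of recording a sign by a pair of points. Fix a simplex in $\mathbb R^{2m-1}$ with vertices $x_1,\dots,x_m,y_1,\dots,y_m$. Given a real matrix $C$ and numbers $\beta_j,\gamma_j>0$ with $\beta_j-\gamma_j=\sum_kC_{jk}$, define points $z_j$ by
$$\beta_jz_j-\gamma_jy_j=\sum_kC_{jk}x_k.\tag{3}$$
The only constraints on the values of an affine function $h$ are
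$$\beta_jh(z_j)-\gamma_jh(y_j)=(Cf)_j,\qquad\text{where }f_k=h(x_k).$$
So every $f\ge0$ extends to a nonnegative $h$. For each $j$ independently, there are exactly two options:

- $h$ is positive at both $y_j$ and $z_j$;
- $h$ vanishes at $y_j$ only, at $z_j$ only, or at both, according as $(Cf)_j$ is positive, negative or zero.

Hence the type determines, and is determined by, $\Sigma(I+C)$. Let $P_A$ be the type for $C=A-I$. If every node has an outgoing arc, then each $(Cf)_j$ takes both signs on positive vectors, so every point is a vertex.

In $P_A$, every subset of $\{x_1,\dots,x_m\}$ is a face. So is the union of this whole set with any collection of pairs $\{y_j,z_j\}$. Hence in every realization the points $x_j,y_j$ form an affine basis, which we fix. Moreover, $z_j$ lies in the affine span of $x_1,\dots,x_m,y_j$, strictly on the same side of $\operatorname{aff}(x_1,\dots,x_m)$ as $y_j$.

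Thus every realization satisfies relations (3), each unique up to a positive factor, and $\Sigma(I+C)=\Sigma(A)$. Taking $f=e_k$ shows that $C$ has the sign pattern of $A-I$. We normalize by $C_{jj}=-1$.

By Lemma 6, the realizations now correspond exactly to the matrices $I+C\in\langle A\rangle$, together with the free parameters $\min(\beta_j,\gamma_j)>0$. ∎

### 4.2. From equations to digraphs

**Lemma 8.** *$S$ is homeomorphic to the set $S'$ of solutions, with all variables in $(0,1)$, of a system of linear size consisting of*
$$\text{sums}\quad s_1+\dots+s_k=1\ \ (k\ge2)\qquad\text{and proportions}\quad s_{11}s_{22}=s_{12}s_{21}.$$
*Every variable occurs, and no equation repeats a variable.*

*Proof.* Write each coordinate uniquely as $u-u'$ with $u,u'>0$ and $uu'=1$. Write the constants $\pm1$ as $2-1$ and $1-2$. Evaluate the defining polynomials step by step, keeping every result as a difference of positive quantities:
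$$(a-b)+(c-d)=(a+c)-(b+d),\qquad (a-b)(c-d)=(ac+bd)-(ad+bc).$$
Name each sum and product by a new variable. A condition $a-b=0$ becomes $a=b$. A condition $a-b>0$ becomes $a=b+c$, with a new variable $c>0$.

After making copies of repeated variables, $S$ becomes the set of positive solutions, with $t_0=1$, of equations
$$t_i=t_k,\qquad t_i+t_j=t_k,\qquad t_it_j=t_kt_0.$$
These are homogeneous, so we may replace the normalization $t_0=1$ by $\sum t_i=1$. Finally, replace each linear equation $L=t_k$ by $L+s=1$ and $t_k+s=1$, with a new variable $s$. ∎

Build a digraph from this system, starting with a hub $o$.

- For each variable $s$, add a node $[s]$ and the cycle $o\to[s]\to o$.
- For each sum, add new nodes $p_1,\dots,p_k$ and the cycles $o\to p_i\to o$. The $i$th cycle *represents* $s_i$.
- For each proportion, add new nodes $p_1,p_2,q,r_1,r_2$ and the four cycles $o\to p_i\to q\to r_j\to o$. The cycle $(i,j)$ *represents* $s_{ij}$.

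A *block* is a set of nodes of one of two kinds:

1. the nodes of a cycle representing a variable $s$, together with $[s]$;
2. the nodes $o,p_1,\dots,p_k$ of a sum.

Two nodes *clash* if they lie in no common block. Complete the digraph by joining every clashing pair with arcs in both directions.

Every clash-free set lies in a block. Indeed, apart from $o$, it contains at most one variable node and nodes from at most one equation. If it contains $[s]$, its other nodes lie on a single cycle representing $s$. Otherwise it lies in the block of a sum or on one cycle of a proportion, since in a proportion $p_1,p_2$ clash and $r_1,r_2$ clash.

Each block induces a union of cycles meeting only at $o$. Let $\mathcal A$ be the set of positive arc weightings such that

- the 2-cycle on each clashing pair has weight $>1$;
- the cycle weights in each block add up to $1$.

**Lemma 9.** *$\mathcal A\simeq S'$, and $\mathcal A=\langle A\rangle$ for every $A\in\mathcal A$.*

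*Proof.* Given a weighting, define $s$ so that the cycle $o\to[s]\to o$ has weight $1-s$. Blocks of the first kind say that every cycle representing $s$ has weight $s$. In particular $0<s<1$. Blocks of the second kind then give the sums. The proportions hold automatically, since both sides are products of the same arc weights.

This defines a map $\mathcal A\to S'$. In the logarithms of the weights, its fibres are given by linear equations and inequalities, so they are convex. Here is a continuous section:

- arcs between clashing nodes get weight $2$;
- $o\to[s]$ gets weight $1-s$;
- in a sum, $o\to p_i$ gets weight $s_i$;
- in a proportion, $o\to p_i$ gets weight $s_{i1}$, and $r_j\to o$ gets weight $s_{1j}/s_{11}$;
- all other arcs get weight $1$.

By (C), $\mathcal A\simeq S'$.

Now let $A\in\mathcal A$. If $U$ contains a clashing pair, then $\rho(A_U)>1$. Otherwise $U$ lies in a block, and $U\setminus\{o\}$ is acyclic. If $o\notin U$, then $\rho(A_U)=0$. If $o\in U$, apply Lemma 5 with $l=o$. It gives $\rho(A_U)=1$ when $U$ is the whole block, and $\rho(A_U)<1$ otherwise, because a cycle is then missing.

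So all the signs are constant on $\mathcal A$. Conversely, by Lemma 5, the signs for clashing pairs and for blocks are exactly the conditions defining $\mathcal A$. ∎

Lemmas 7–9 give $R(P_A)\simeq\langle A\rangle\simeq S$, and the number of nodes is linear. **This proves Theorem 3 and completes the proof of Theorem 1.** ∎

*Remark.* The passage from an inscribed realization to $v$, then to a matrix, then to a point of $S$ uses only rational operations. Taking $S=\{x:x^p=2\}$ with $p$ a large prime shows that no single number field suffices to realize all inscribed polytopes. This is the algebraic universality statement of [APT].

## 5. Triangulations: proof of Theorem 4

We quote [AP, Theorem 2]: for open $S$ there is a neighborly simplicial polytope $P$ of even dimension whose homogeneous realization space $\widehat R(P)$ is homotopy equivalent to $S$. Here $\widehat R(P)$ consists of the vector configurations $V$ realizing the cone over $P$, modulo linear maps.

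The map $R(P)\to\widehat R(P)$, $v\mapsto((1,v_i))_i$, is a homotopy equivalence. To see this, consider the pairs $(V,h)$ where $h$ is a linear form positive on all the vectors. They form a space homeomorphic to $R(P)\times(0,\infty)^n$. Its projection to $\widehat R(P)$ has convex fibres, and a section by partition of unity.

Let $P^\circ$ be $P$ with an added interior point, labelled $0$. By (C), $R(P^\circ)\simeq R(P)\simeq S$. Put $Q=DP^\circ$, a simplicial polytope of dimension $N$. Section 3 and (M) give $R_{\rm ins}(Q)\simeq S$.

Let $T$ consist of the faces of $Q$ that omit $0^+$. By (1), $T$ is the cone with apex $0^-$ over the boundary of $DP$. Let $Y\supseteq X(Q)$ be the set of configurations of distinct points on $S^{N-1}$ whose faces omitting $0^+$ are exactly those of $T$.

Project stereographically from the point $0^+$. Faces omitting $0^+$ correspond to Delaunay cells, and faces containing $0^+$ correspond to faces of the convex hull of the image [Br]. Similarities are the Möbius maps fixing infinity. Hence
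$$R_{\rm del}(T)\cong Y/\text{Möb}\simeq Y/O(N).$$
Since $T$ triangulates the projected hull, $0^-$ is interior to the hull, and cells omitting $0^-$ lie in its boundary. We now check (A) and (B), relative to $P^\circ$, for every $a\in Y$.

**(A)** Let $F$ be a non-face. If $0\notin F$, then $F^\pm$ omits $0^+$ and is not in $T$, so it is not a face. If $0\in F$, then $F^\pm$ is not a face either: since $0^-$ is interior, no proper face contains both $0^+$ and $0^-$.

**(B)** We may assume that $F$ is proper, so $0\notin F$. Delete the labels with larger entries as before, choosing $0^+$ in a tie. If $0^+$ is deleted, the remaining set is in $T$, and the earlier argument applies.

Otherwise $\kappa_0^->0$, and the remaining set is $H\cup\{0^+\}$ for a boundary cell $H$. A supporting hyperplane through $H$ lifts to an affine function $h$ that is nonnegative on $a$, zero on $H\cup\{0^+\}$, and positive at $0^-$. Then $\sum\kappa_i^\pm h(a_i^\pm)>0$, which is impossible for a dependence.

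The Claim in §3 used only (A) and (B). So (2) also deforms $Y$ onto $X_0$, and $R_{\rm del}(T)\simeq X_0/O(N)\simeq S$. ∎

## Appendix: the neighborly retract

For completeness, we show that an open $S$ is a homotopy retract of $R_{\rm ins}(Q)$ and $R_{\rm del}(T)$ for some neighborly $Q$ and $T$. The idea is the lexicographic lifting of [GP, APT], written in coordinates.

Take the $d$-polytope $P$ of §5. In even dimension $d$, neighborliness means that any $d+2$ points have a unique dependence up to scale, with half its entries positive and half negative. By Shemer's theorem [She], the signs of the maximal minors of $((1,v_i))_i$ are constant on $R(P)$.

For $v\in R(P)$ and small $t>0$, consider these points of $\mathbb R^{d+1}\cup\{\infty\}=S^{d+1}$, in this order:
$$0,\qquad\infty,\qquad(1+t^i)(1,t^{n+1}v_i)\quad(i=1,\dots,n).$$
Use homogeneous coordinates $(\alpha,\beta,\xi,\eta)=(1,x,|x|^2)$, where $x=(\beta,\xi)$. Change them to $(\alpha+\eta-2\beta,\ \eta-\beta,\ \beta,\ \xi/t^{n+1})$. Up to positive factors, the points become
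$$(1,0,0,0),\qquad(1,1,0,0),\qquad\bigl(t^{2i}(1+O(t)),\ t^i(1+O(t)),\ 1,\ v_i\bigr).$$

Expand a maximal minor along the first two coordinates. The term using the first two labels dominates. So the minor has the sign of the minor of $((1,v_i))_i$ on its last $d+1$ labels. This holds for small $t$, locally uniformly in $v$. Choosing $t=t(v)$ continuously, we get a map $R(P)\to X(Q)$ for one fixed type $Q$.

By Cramer's rule, a dependence on $d+4$ labels has opposite signs on the first two, and the signs of a dependence of $v$ on the rest. So $Q$ is neighborly. In any realization of $Q$, factoring out the vectors labelled $0$ and $\infty$ gives a point of $\widehat R(P)$. With the normalization in (M), this defines a map $R_{\rm ins}(Q)\to\widehat R(P)$.

Let $T$ be the cone over the boundary of $Q$. It is a neighborly triangulation in the sense of [GP]: any $d/2+1$ vertices span a cell. Adding the barycentre maps $X(Q)$ to $R_{\rm del}(T)$. Conversely, inversion at the apex turns a Delaunay realization of $T$ into a realization of $Q$, because the empty spheres through the apex become the supporting hyperplanes. This defines a map $R_{\rm del}(T)\to\widehat R(P)$.

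Möbius maps between spheres act linearly on homogeneous coordinates, up to positive factors. So both composites $R(P)\to\widehat R(P)$ have the form $v\mapsto(\mu_i(v)(1,v_i))_i$, with continuous $\mu_i>0$. They are therefore homotopic to the equivalence of §5. ∎
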